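# Representation homology by averaging: short proofs of the Berest–Ramadoss–Yeung theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest, Ramadoss and Yeung proved that a finitely generated virtually free group has no higher representation homology. We give an elementary proof. An identity $\Gamma*Q=\Phi\rtimes Q$, with $Q$ finite and $\Phi$ free, yields an explicit resolution of $\Gamma$. Averaging over $Q$ and Krull's intersection theorem then finish the argument. We also give short proofs of their theorems on surfaces, links, character schemes and lens spaces, and prove their conjectured vanishing bounds for surfaces.

## 1. Results and earlier work

Let $G$ be an affine algebraic group over a field $k$ of characteristic zero, with Lie algebra $\mathfrak g$. The main vanishing theorem of [BRY] is the following. We use the numbering of the arXiv version.

**Theorem A** ([BRY, Theorems 1.2 and 5.1]). *If $\Gamma$ is a finitely generated virtually free group, then $\mathrm{HR}_i(\Gamma,G)=0$ for all $i>0$, and the scheme $\mathrm{Rep}_G(\Gamma)$ is smooth.*

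**Earlier proofs.** The proof in [BRY] has four steps.

1. The structure theorem for virtually free groups gives a model of $B\Gamma$ of finite type.
2. The derived cotangent complex is expressed through group homology.
3. That homology is shown to vanish, using results of Le Bruyn and Cuntz–Quillen on quasi-free algebras.
4. After passing to DG algebras of finite type, a spectral sequence of Quillen and Ciocan-Fontanine–Kapranov recovers the completed representation homology. Smoothness comes from Harrison cohomology.

Steps 1 and 3 can be shortened by standard finiteness and transfer arguments. Step 4 can be replaced by the smoothness criterion of derived algebraic geometry [TV, Theorem 2.2.2.6]. For the parallel theorem on associative algebras [BFR], Li [Li2] recently replaced step 4 by results of Neeman and Lurie. Every proof I know computes a cotangent complex and then invokes a theorem that passes from this complex back to the derived scheme.

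**What is new.** Section 3 proves Theorem A with no cotangent complex, group homology, DG algebras, spectral sequences or structure theory of virtually free groups. The new idea is to present $\Gamma$ as the homotopy quotient of a free group by a finite group of automorphisms. What remains is Cartan's classical linearization of a finite group action at a fixed point. The idea of filtering by powers of a maximal ideal is Quillen's [Qu], but we need only Krull's theorem to use it.

The introduction of [BRY] states four more theorems, and its authors call the one on character schemes their first main result. Sections 4 and 5 prove all four, in the following forms. Here $k=\mathbb C$.

**Theorem B** (contains [BRY, Theorems 1.3 and 1.4, Conjecture 1]). *Let $X$ be a finite connected $2$-complex and $\rho:\pi_1X\to G$ any representation. Then*
$$\max\{i:\mathrm{HR}_i(X,G)_\rho\ne0\}=\dim_\rho \mathrm{Rep}_G(\pi_1X)-(1-\chi(X))\dim G. \tag{1}$$
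*Consequently:*

*(a) For the closed orientable surface $\Sigma_g$ with $g\ge1$, we have $\mathrm{HR}_i(\Sigma_g,G)=0$ for $i>\dim G$. If $G$ is connected reductive, the vanishing holds for $i>\operatorname{rank}G$ when $g=1$, and for $i>\dim Z(G)$ when $g\geq2$.*

*(b) If $X$ is the complement of an $\ell$-component link in $\mathbb R^3$, then $\mathrm{HR}_i(X,G)_\rho=0$ for $i>\dim_\rho\mathrm{Rep}_G(\pi_1X)$. This bound is at most $\dim T_\rho\mathrm{Rep}_G(\pi_1X)$. It is at most $\ell\dim G$ if $\rho$ is a smooth point of $\mathrm{Rep}_G(\pi_1X)$ lying on an irreducible component through the trivial representation.*

**Theorem C** (contains [BRY, Theorem 1.1]). *Let $G$ be connected reductive and $\pi_1X$ finitely generated. For every $\rho$ there are natural maps*
$$H_i(T^*_\rho\mathrm{DChar}_G(X))\to H_{i+1}(X;\mathrm{Ad}^*\rho),\qquad i\ge0 .$$
*They are isomorphisms if $\rho$ is good, that is, has closed orbit and stabilizer $Z(G)$.*

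**Theorem D** (cf. [BRY, Theorems 1.5 and 5.4]). *If $X$ is a lens space of dimension $2m-1\ge3$ and $\dim G>0$, then $\mathrm{HR}_i(X,G)\neq0$ exactly when $2m-2$ divides $i$.*

In [BRY] the two sharper bounds in B(a) are proved at smooth points and conjectured in general. The conjecture was known for tori $G$ [BRY] and for $\mathrm{GL}_n$ in genus one [BFR, Theorem 27], and had been checked by computer in a few other cases. I know of no published general proof. Theorem D appears in [BRY] for $\mathrm{GL}_n$ and $\mathrm{SL}_n$, where the trivial group $\mathrm{SL}_1$ must be excluded.

No lemma or theorem of [BRY] is used below.

## 2. Definitions

Write $\Gamma_G=\mathcal O(\mathrm{Rep}_G(\Gamma))$. The functor $\Gamma\mapsto\Gamma_G$ is left adjoint to $R\mapsto G(R)$. It sends the free group $F_r$ to $\mathcal O(G^r)$, which is smooth because $\operatorname{char}k=0$.

A simplicial group $\Gamma_\bullet$ is *semi-free* if the groups $\Gamma_n$ are free and have bases preserved by the degeneracies. A *model* of a pointed connected space $X$ is a semi-free simplicial group whose classifying space $|n\mapsto B\Gamma_n|$ is weakly equivalent to $X$. By definition [BRY2],
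$$\mathrm{HR}_*(X,G)=\pi_*A,\qquad A_n=(\Gamma_n)_G ,$$
and $\mathrm{HR}_*(\Gamma,G)=\mathrm{HR}_*(B\Gamma,G)$. The choice of model does not matter: any two are simplicially homotopy equivalent, and functors applied degreewise preserve simplicial homotopies. By adjunction, $\pi_0A=(\pi_1X)_G$.

We use two textbook facts from topology. The natural map $BH\vee BH'\to B(H*H')$ is a homotopy equivalence [Ha, §1.B]. A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of realizations.

## 3. Proof of Theorem A

**Lemma 1.** *Let $A$ be a simplicial commutative ring with every $A_n$ Noetherian. Let $\mathfrak n\subset\pi_0A$ be a maximal ideal and $\mathfrak m\subset A$ its inverse image. If $\pi_i(A/\mathfrak m^N)=0$ for all $N$, then $(\pi_iA)_{\mathfrak n}=0$.*

*Proof.* Compute homotopy groups by the Moore complex $M_n(A)=\bigcap_{j\ge1}\ker d_j$, with differential $d_0$. Its cycles $Z$ and boundaries $D$ in degree $i$ are ideals of $A_i$, because $d_0:A_{i+1}\to A_i$ is onto.

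The ring $A_i$ acts on $Z/D=\pi_iA$ through $\pi_0A$. Indeed, a simplex $a:\Delta^i\to A$ is homotopic to any vertex in its component, and multiplying that homotopy by a cycle gives a homotopy relative to $\partial\Delta^i$.

The functor $M_{i+1}$ is exact, so every boundary in $A/\mathfrak m^N$ lifts to a boundary in $A$. The hypothesis therefore gives
$$Z\subset D+\mathfrak m_i^N\quad\text{for all }N.$$
By Krull's intersection theorem [Ma, Theorem 8.10], $Z$ and $D$ agree after localization at $\mathfrak m_i$. ∎

Recall the bar construction. If a finite group $Q$ acts on an object $C$ of a category with colimits, put
$$\mathrm{Bar}_n(C)=\Big(\coprod_{(q_0,\dots,q_n)\in Q^{n+1}}C\Big)\Big/Q ,$$
where $Q$ acts diagonally. Faces delete a coordinate and degeneracies repeat one. The case $n=-1$ gives an augmentation to the coinvariants $C_Q$.

For $n\geq0$, normalizing $q_0=1$ identifies $\mathrm{Bar}_n(C)$ with a coproduct of $|Q|^n$ copies of $C$. The degeneracies carry copies identically onto copies. Left adjoint functors commute with $\mathrm{Bar}$.

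### Step 1. An explicit model

Choose a free normal subgroup $F\subset\Gamma$ of finite index, and put $Q=\Gamma/F$. Let $\Phi$ be the kernel of the homomorphism $\Gamma*Q\to Q$ that is the projection on $\Gamma$ and the identity on $Q$. Then
$$\Gamma*Q=\Phi\rtimes Q .$$
The group $\Phi$ has finite index, so it is finitely generated. It meets each conjugate of $\Gamma$ in a conjugate of $F$, and each conjugate of $Q$ trivially. By the Kurosh subgroup theorem, $\Phi$ is free, say of rank $r$.

Hence $\mathrm{Bar}(\Phi)$ is semi-free. Since $B$ turns free products into wedges, its classifying space is equivalent to the bar construction of $B\Phi$ in pointed spaces:
$$|\mathrm{Bar}(B\Phi)|=\frac{EQ\times_QB\Phi}{BQ}\simeq\frac{B(\Phi\rtimes Q)}{BQ}\simeq\frac{B\Gamma\vee BQ}{BQ}=B\Gamma .$$
So $\mathrm{Bar}(\Phi)$ is a model of $B\Gamma$, and
$$\mathrm{HR}_*(\Gamma,G)=\pi_*A,\qquad A=\mathrm{Bar}(R),\qquad R=\Phi_G=\mathcal O(G^r).$$

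### Step 2. Linearization

Both conclusions of the theorem can be checked after extending scalars, so assume $k$ is algebraically closed. A maximal ideal $\mathfrak n$ of $\pi_0A=R_Q$ is then a $Q$-fixed point of $G^r$. Let $\mathfrak p\subset R$ be the ideal of this point and $W=\mathfrak p/\mathfrak p^2$. Let $\mathfrak m\subset A$ be as in Lemma 1.

Average a linear section of $\mathfrak p\to W$ over $Q$. This gives an equivariant algebra map $\operatorname{Sym}W\to R$, and hence a map of simplicial algebras
$$\operatorname{Sym}(\mathrm{Bar}\,W)=\mathrm{Bar}(\operatorname{Sym}W)\longrightarrow\mathrm{Bar}(R)=A .$$
In degree $n$ it is a tensor power of $\operatorname{Sym}W\to R$, so it identifies $\mathrm{Bar}_nW$ with $\mathfrak m_n/\mathfrak m_n^2$. As $A_n$ is smooth, we obtain for every $N$ an isomorphism
$$A/\mathfrak m^N\cong\bigoplus_{j<N}\operatorname{Sym}^j(\mathrm{Bar}\,W). \tag{2}$$

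### Step 3. Contraction

The augmented simplicial vector space $\mathrm{Bar}\,W\to W_Q$ has the extra degeneracy
$$s[q_0,\dots,q_n;w]=\frac1{|Q|}\sum_{q\in Q}[q,q_0,\dots,q_n;w],\qquad n\ge-1 .$$
It satisfies $d_0s=\mathrm{id}$ and $d_{t+1}s=sd_t$. The functor $\operatorname{Sym}^j$ preserves these identities, and they imply $\partial s+s\partial=\mathrm{id}$ for $\partial=\sum(-1)^td_t$.

By (2), $\pi_i(A/\mathfrak m^N)=0$ for all $i>0$ and all $N$. Lemma 1, applied at every $\mathfrak n$, gives $\pi_iA=0$ for $i>0$.

In degree zero, the contraction identifies $(\pi_0A)/\mathfrak n^N$ with the truncated polynomial algebra $\operatorname{Sym}^{<N}(W_Q)$, compatibly in $N$. So the completion of $\pi_0A$ at every closed point is a power series ring, and $\mathrm{Rep}_G(\Gamma)$ is smooth. This proves Theorem A. ∎

**Remark.** The same proof works over any field, provided $G$ is smooth and $|Q|$ is invertible in $k$.

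## 4. Proof of Theorem B

The Koszul description used here is known for surfaces and links [BRY2, §6], and Li [Li1] used it to study complete intersections. We combine it with the depth sensitivity of Koszul homology.

**Formula (1).** We may assume $X$ has one vertex, $d$ edges and $r$ faces. It is then the mapping cone of $BF_r\to BF_d$, where $w:F_r\to F_d$ records the relators.

Form the two-sided bar construction $\Gamma_n=F_d*F_r^{*n}$. Its first face uses $w$, its inner faces identify adjacent copies of $F_r$, and its last face kills the last copy. It is semi-free. Its classifying space is $|n\mapsto BF_d\vee(BF_r)^{\vee n}|$, which is the mapping cone $X$.

With $S=\mathcal O(G^d)$ and $R=\mathcal O(G^r)$, we get the usual bar complex $A_n=S\otimes R^{\otimes n}$. Thus
$$\mathrm{HR}_*(X,G)=\operatorname{Tor}^R_*(S,k).$$

The identity of $G^r$ is locally cut out by a regular sequence of length $r\dim G$. So $\mathrm{HR}_*(X,G)_\rho$ is the Koszul homology of $r\dim G$ elements of the regular local ring $S_\rho$. These elements generate the ideal $I$ of $\mathrm{Rep}_G(\pi_1X)$.

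The top nonzero Koszul homology of $c$ generators of a proper ideal $I$ in a regular local ring lies in degree $c-\operatorname{codim}I$ [Ma, Theorems 16.8 and 17.4]. Here $\operatorname{codim}I=d\dim G-\dim_\rho\mathrm{Rep}_G(\pi_1X)$ and $d-r=1-\chi(X)$. This proves (1).

**Links.** The complement is homotopy equivalent to a compact $3$-manifold bounded by a sphere and $\ell$ tori. It is therefore equivalent to a finite $2$-complex with $\chi=1$, and (1) gives the bound $\dim_\rho\mathrm{Rep}_G(\pi_1X)$. Local dimension is at most the dimension of the tangent space.

At the trivial representation the tangent space is $\operatorname{Hom}(\pi_1X,\mathfrak g)=\mathfrak g^\ell$. So each component through it has dimension at most $\ell\dim G$. A smooth point lies on only one component. This proves (b).

**Surfaces.** Put $\pi=\pi_1\Sigma_g$. Here $1-\chi=2g-1$ and $\mathrm{Rep}_G(\pi)\subset G^{2g}$, so (1) gives the bound $\dim G$. For connected reductive $G$, the rest of (a) follows from (1) and the estimates
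$$\dim\mathrm{Rep}_G(\pi)\le\begin{cases}\dim G+\operatorname{rank}G,&g=1,\\(2g-1)\dim G+\dim Z(G),&g\ge2.\end{cases}$$
These are known, and [BRY] draws them from work of Richardson and Goldman. We include direct counts; for the second, compare Simpson's treatment of $\mathrm{GL}_n$ [Sim, §11].

*Case $g=1$.* Let $T$ be a maximal torus. Only finitely many groups $H$ occur as connected centralizers $C_G(t)^\circ$ with $t\in T$. Each is reductive, so it has finitely many unipotent classes. By Jordan decomposition, $G$ is covered by the conjugates of finitely many sets
$$E=\{tu:t\in T,\ C_G(t)^\circ=H\},\qquad u\in H\text{ a fixed unipotent element}.$$
All elements of $E$ have the same connected centralizer $C=C_H(u)^\circ$. The commuting pairs $(x,y)$ with $x\in E$ form a $C$-stable set of dimension at most $\operatorname{rank}G+\dim C$. Conjugating by $G$ adds at most $\dim G-\dim C$.

*Case $g\ge2$.* Let $P$ be minimal among the parabolic subgroups containing $\rho(\pi)$, allowing $P=G$. After conjugation, $P=L\ltimes U$ is one of the finitely many standard parabolics. By minimality, the projection $\rho_L:\pi\to L$ lies in no proper parabolic of $L$.

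It follows that $\pi$ fixes only the centre of $\mathfrak l=\operatorname{Lie}L$. Otherwise it would fix a nonzero semisimple or nilpotent element of $[\mathfrak l,\mathfrak l]$. The centralizer of such an element is a proper Levi subgroup in the first case, and lies in the proper Jacobson–Morozov parabolic in the second.

By Poincaré duality and the Euler characteristic, the tangent space $Z^1(\pi,\mathfrak l)$ to $\mathrm{Rep}_L(\pi)$ at $\rho_L$ has dimension $(2g-1)\dim L+\dim Z(L)$. Given $\rho_L$, the representation $\rho$ is determined by $2g$ elements of $U$. Conjugating by $G$ adds at most $\dim G/P=\dim U$.

Since $\dim L=\dim G-2\dim U$, these representations fill a set of dimension at most
$$(2g-1)\dim G+\dim Z(L)-(2g-3)\dim U .$$
Finally, $\dim Z(L)-\dim Z(G)$ is the number of simple roots outside $L$, which is at most $\dim U$. ∎

## 5. Proofs of Theorems C and D

Fix a model $\Gamma_\bullet$ of $X$ and a representation $\rho$ of $\pi=\pi_1X$. Let $\mathfrak m\subset A$ be the ideal of $\rho$, and put $V=\mathfrak m/\mathfrak m^2$. Let $K$ be the kernel of the map $V\to\mathfrak g^*$ dual to infinitesimal conjugation. Groups act on $\mathfrak g^*$ through $\mathrm{Ad}^*\rho$.

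**Lemma 2.** *There are natural isomorphisms $\pi_iK\cong H_{i+1}(X;\mathfrak g^*)$ for $i\ge0$, and $\pi_iV\cong\pi_iK$ for $i\ge1$.*

*Proof.* As Weil observed, $(1+\varepsilon c)\rho$ is a homomorphism exactly when $c$ is a $1$-cocycle, and infinitesimal conjugations give the coboundaries. Dually, $V_n$ is the space of $1$-chains of $\Gamma_n$ with coefficients in $\mathfrak g^*$ modulo boundaries, and $K_n=H_1(\Gamma_n;\mathfrak g^*)$. In infinite rank this follows by taking filtered colimits.

The double complex $C_q(\Gamma_n;\mathfrak g^*)$ computes $H_*(X;\mathfrak g^*)$. Its homology in the $q$-direction vanishes for $q\ge2$, since $\Gamma_n$ is free. For $q=1$ it is $K$. For $q=0$ it is the constant simplicial space $(\mathfrak g^*)_\pi$, which contributes only to total degree zero. This proves the first claim.

The second holds because $V/K=\ker(\mathfrak g^*\to(\mathfrak g^*)_\pi)$ is constant. ∎

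### Character schemes

As in [BRY], we work one simplicial degree at a time. The following lemma replaces their use of Sikora's theorems on character varieties [Sik]. It is a special case of Luna's slice theorem, but has a short direct proof.

**Lemma 3.** *Let a reductive group $H$ act on a smooth complex affine variety $Y=\operatorname{Spec}R$. Suppose $y\in Y$ has closed orbit and trivial stabilizer, and let $\mathfrak b\subset R^H$ be the ideal of its image. Then $R^H$ is smooth at $\mathfrak b$, and $\mathfrak b/\mathfrak b^2$ maps isomorphically onto the conormal space $K_y$ of the orbit at $y$.*

*Proof.* Let $J$ be the ideal of the orbit, so $\mathfrak b=J^H$. The orbit is a copy of $H$, and translation trivializes its conormal bundle: $J/J^2=\mathcal O(H)\otimes K_y$. Since taking invariants is exact, a basis of $K_y$ lifts to $f_1,\dots,f_e\in J^H$.

Then $J=(f)+J^2$. By Nakayama's lemma, $hJ\subset(f)$ for some $h\in1+J$. Applying the Reynolds operator gives $h'\mathfrak b\subset\sum f_jR^H$ with $h'\in1+\mathfrak b$. So the $f_j$ generate $\mathfrak b$ locally, and the first map below is onto:
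$$\mathbb C[t_1,\dots,t_e]\longrightarrow\operatorname{gr}_{\mathfrak b}R^H\longrightarrow\operatorname{gr}_yR=\operatorname{Sym}T_y^*Y .$$
The composite is injective, because the differentials $df_j$ at $y$ are independent. Hence the first map is an isomorphism, which gives both claims. ∎

*Proof of Theorem C.* Use Kan's loop group as the model, so that all constructions are functorial. Put $\mathfrak b=\mathfrak m\cap A^G$. By definition, $T^*_\rho\mathrm{DChar}_G(X)=\mathfrak p/\mathfrak p^2$, where $\mathfrak p$ is the augmentation ideal of a semi-free resolution $P\to A^G$. Invariant functions are constant on orbits, so there are natural maps
$$\mathfrak p/\mathfrak p^2\longrightarrow\mathfrak b/\mathfrak b^2\longrightarrow K. \tag{3}$$
With Lemma 2, these give the required maps for every $\rho$.

Now let $\rho$ be good. The algebra $A_n^G$ is the filtered union of the algebras $\mathcal O(G^S)^G$, where $S$ runs over those finite subsets of a basis of $\Gamma_n$ whose images generate $\pi$. Since $\mathrm{Rep}_G(\pi)$ is closed in $G^S$, Lemma 3 applies with $Y=G^S$ and $H=G/Z(G)$. So the second map in (3) is an isomorphism, and $A_n^G$ is a filtered union of algebras smooth at $\rho$.

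Take for $P$ the diagonal of the standard free resolutions of the algebras $A_n^G$. For fixed $n$, the cotangent spaces of the standard resolution compute the André–Quillen homology of $A_n^G$ at $\rho$. This homology is $\mathfrak b_n/\mathfrak b_n^2$ in degree zero. It commutes with filtered colimits and vanishes in positive degrees at smooth points [Qu]. So the first map in (3) is the diagonal of a degreewise weak equivalence, and is itself a weak equivalence. ∎

### Lens spaces

*Proof of Theorem D.* Put $e=2m-2$. As $X$ is a finite complex, it has a model with every $\Gamma_n$ finitely generated [Ka].

By transfer, $H_*(X;\mathfrak g^*)$ is a summand of $H_*(S^{e+1})\otimes\mathfrak g^*$. By Lemma 2, for every $\rho$ the graded space $\pi_*V$ lies in degrees $0$ and $e$. Smoothness of the $A_n$ gives $\mathfrak m^j/\mathfrak m^{j+1}=\operatorname{Sym}^jV$. The Künneth formula and exactness of coinvariants for symmetric groups then give
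$$\pi_*(\mathfrak m^j/\mathfrak m^{j+1})=\operatorname{Sym}^j(\pi_*V).$$
By long exact sequences, $\pi_i(A/\mathfrak m^N)=0$ whenever $e\nmid i$. Lemma 1 gives $\mathrm{HR}_i(X,G)=0$ for these $i$.

For nonvanishing, take $\rho$ trivial, so that $V=\Gamma_\bullet^{\rm ab}\otimes\mathfrak g^*$. Represent the covering map $S^{e+1}\to X$ by an element $x\in\Gamma_e$ with all faces trivial. Its class in $\pi_e\Gamma^{\rm ab}_\bullet=H_{e+1}(X;\mathbb Z)$ is its Hurewicz image, a nonzero multiple of the fundamental class.

Choose $f\in\mathcal O(G)$ with $f(1)=0$ and $df_1\ne0$. The function $\varphi\mapsto f(\varphi(x))$ on $\mathrm{Rep}_G(\Gamma_e)$ is a cycle in $\mathfrak m_e$. Its class $a$ maps to $v=[x]\otimes df_1\ne0$ in $\pi_eV$.

Since $e$ is even, $a^j\in\pi_{je}(\mathfrak m^j)$ maps to $v^j\ne0$ in $\pi_{je}(\mathfrak m^j/\mathfrak m^{j+1})$. This group injects into $\pi_{je}(A/\mathfrak m^{j+1})$, because $\pi_{je+1}(A/\mathfrak m^j)=0$. Hence $a^j\neq0$ in $\pi_{je}A$ for all $j\geq1$. The trivial representation also shows that $\pi_0A\ne0$. ∎
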